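\documentclass[11pt,reqno]{amsart}

\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb}
\usepackage[a4paper,margin=30mm]{geometry}
\usepackage{microtype}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\F}{\mathcal F}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\abs}[1]{\lvert #1\rvert}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title[The rank-one criterion for Sobolev martingales]%
{A short proof of the rank-one criterion for the Dunford--Pettis property of Sobolev martingale spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let \(L^1_W\) consist of the integrable vector-valued functions on the boundary of an \(m\)-ary tree whose increments at every vertex lie in a given space of matrices \(W\). Pham proved that the Dunford--Pettis property of \(L^1_W\) is equivalent to the existence of a basis of \(W\) made of rank-one matrices. We give a simpler proof of both implications. Sufficiency follows from one stopping time and Baire's theorem, without block sequences, Riesz products or the Dunford--Pettis property of \(L^1\). Necessity follows from one weak limit, without any estimate.
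\end{abstract}

\maketitle

\section{Introduction}

A linear constraint on the increments of a vector-valued martingale plays the part of a differential constraint on a vector field. This analogy goes back to Janson's work on Hardy spaces \cite{Janson}. Ayoush, Stolyarov and Wojciechowski \cite{ASW} developed it into a model of endpoint Sobolev spaces. The resulting spaces \(L^1_W\) include \(L^1\) itself, copies of \(H^1\) \cite{KL}, and spans of alternate levels of the Haar system, which Speckhofer \cite{Speckhofer} distinguished from \(L^1\).

Pham \cite[Theorem~5.2]{Pham} determined which of these spaces have the Dunford--Pettis property: they are those for which the rank-one matrices of \(W\) span \(W\). Why should rank one decide the matter? We give a proof in which each implication has a short reason. A constraint with a rank-one basis splits into scalar constraints, and a scalar constraint allows one to perturb a probability density without leaving the set of probability densities. In the other direction, the \(n\)-th digit of a point oscillates as \(n\to\infty\), while the direction of a fixed vector measure does not depend on \(n\). Their tensor product therefore still has rank at most one in the weak limit. Section~\ref{sec:comparison} compares the two proofs and records the sources of the ideas.

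\subsection{The Dunford--Pettis property}

The \emph{Dunford--Pettis property} (DPP) of a Banach space \(X\) means that all weakly compact operators defined on \(X\) carry weakly null sequences to norm-null ones. Apart from basic measure theory and functional analysis, we use two textbook facts. The first is due to Grothendieck and the second to Dunford and Pettis; see \cite[Sections~5.4 and~5.2]{AK}.
\begin{enumerate}
\item[(A)] A Banach space \(X\) has the DPP if and only if \(x_j^*(f_j)\to0\) whenever \((f_j)\) is weakly null in \(X\) and \((x_j^*)\) is weakly null in \(X^*\).
\item[(B)] If \(\mu\) is a probability measure and \((f_j)\) converges weakly in \(L^1(\mu;\R^k)\), then \(\sup_j\sup_{\mu(E)\le s}\int_E\abs{f_j}\,d\mu\to0\) as \(s\to0\).
\end{enumerate}

\section{The spaces and the criterion}

Let \(m\ge2\) and \(k\ge1\). We work on the compact space \(\Omega=\{1,\ldots,m\}^{\mathbb N}\), with the measure \(\mu\) under which the digits \(t_1,t_2,\ldots\) are independent and uniform. A \emph{cylinder} \(Q\) of generation \(n\ge0\) is obtained by prescribing the first \(n\) digits, and its children \(Q_1,\ldots,Q_m\) by prescribing one more. These cylinders generate an algebra \(\F_n\), with conditional expectation \(\E_n\). A \emph{step function} is a function that is \(\F_n\)-measurable for some \(n\). Step functions are continuous.

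Vectors and matrices carry their Euclidean inner products, and \(v\otimes a\) is the matrix with rows \(v_ia\). Write \(f_Q\) for the mean of \(f\) over \(Q\), and let
\[
  D_Qf=(f_{Q_i}-f_Q)_{i=1}^m
\]
be the matrix whose rows are the increments of \(f\) at \(Q\). These rows sum to zero.

\begin{definition}
Let \(W\) be a linear space of real \(m\times k\) matrices whose rows sum to zero. Then \(L^1_W\) is the closed subspace of \(L^1(\mu;\R^k)\) formed by the functions \(f\) with \(D_Qf\in W\) for all cylinders \(Q\).
\end{definition}

From now on \(X=L^1_W\). If \(f\in X\), then \(\E_nf\in X\), so step functions are dense in \(X\). Moreover,
\begin{equation}
 \label{eq:module}
 p\,(f-\E_nf)\in X\qquad\text{for \(f\in X\) and scalar \(\F_n\)-measurable \(p\)}.
\end{equation}
Indeed, the increment matrix of this function at \(Q\) is zero if \(Q\) has generation less than \(n\), and is \(p_QD_Qf\) otherwise. For a step function \(g\) of mean zero, with values in any Euclidean space, orthogonality of martingale differences reads
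\begin{equation}
 \label{eq:parseval}
 \norm g_2^2=\frac1m\sum_Q\mu(Q)\abs{D_Qg}^2 .
\end{equation}

\subsection{Main result}

We prove Pham's criterion for all \(m\), \(k\) and \(W\) (Theorem~\ref{thm:criterion}).
\begin{enumerate}
\item \textbf{Sufficiency.} If \(W\) has a basis of rank-one matrices, then \(X\) has the DPP. This rests on Lemmas~\ref{lem:stop} and~\ref{lem:baire}.
\item \textbf{Necessity.} If \(W\) has no such basis, then \(X\) fails the DPP. This rests on Lemma~\ref{lem:limit}.
\end{enumerate}

\section{Approximation by bounded scalar components}

The following lemma splits a function along a rank-one basis and truncates all its components at once. The letter \(C\) denotes constants that depend only on the basis.

\begin{lemma}[Stopping the components]
\label{lem:stop}
Let \(v^q\otimes a_q\), \(1\le q\le r\), be a basis of \(W\). Let \(R\ge1\), and let \(f\in X\) be a step function of mean zero with \(\norm f_1\le1\). There are a step function \(u=(u^1,\ldots,u^r):\Omega\to\R^r\) of mean zero and a measurable set \(E\) such that
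\begin{gather}
 \label{eq:components}
 \abs u\le R,\qquad u^qa_q\in X\ \text{ for all }q,\qquad
 \abs{D_Qu}\le C\abs{D_Qf}\ \text{ for all }Q,\\
 \label{eq:error}
 \Bigl\lVert f-\sum_q u^qa_q\Bigr\rVert_1\le2\int_E\abs f\,d\mu,\qquad
 \mu(E)\le CR^{-1/2}.
\end{gather}
\end{lemma}

\begin{proof}
Write \(D_Qf=\sum_qc_q(Q)\,v^q\otimes a_q\). Only finitely many coefficients are nonzero. Let \(z=(z^1,\ldots,z^r)\) be the step function of mean zero with \(D_Qz^q=c_q(Q)v^q\). Then \(f=\sum_qz^qa_q\), each \(z^qa_q\) lies in \(X\), and \(\abs{D_Qz}\le C\abs{D_Qf}\).

Call a cylinder \(Q\) \emph{bad} if \(\abs{z_{Q_i}}>R\) for some \(i\). The maximal bad cylinders are disjoint, and there are finitely many because \(z\) is a step function. Let \(E\) be their union. Put \(u=z_Q\) on each maximal bad \(Q\), and \(u=z\) off \(E\). A maximal bad cylinder is either \(\Omega\) or a child of a cylinder that is not bad, and a point off \(E\) lies in no bad cylinder. Hence \(\abs u\le R\). Also \(D_Qu=0\) if \(Q\) is contained in a bad cylinder, and \(D_Qu=D_Qz\) otherwise. This gives \eqref{eq:components}.

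The function \(g=\sum_qu^qa_q\) arises from \(f\) by the same averaging over the maximal bad cylinders. Therefore
\[
 \norm{f-g}_1\le2\int_E\abs f\,d\mu,\qquad
 \norm g_2^2=\int\ip fg\,d\mu\le\norm g_\infty\le CR .
\]
At each cylinder, either \(D_Qu=0\), or \(D_Qu=D_Qz\) and \(D_Qg=D_Qf\). Thus \(\abs{D_Qu}\le C\abs{D_Qg}\), and \eqref{eq:parseval} gives \(\norm u_1\le\norm u_2\le C\sqrt R\). Finally, every maximal bad cylinder satisfies
\[
 R<\abs{z_Q}+\abs{D_Qz}\le\frac1{\mu(Q)}\int_Q\bigl(\abs u+C\abs f\bigr)\,d\mu .
\]
Multiplying by \(\mu(Q)\) and summing, we get \(R\mu(E)\le\norm u_1+C\le C\sqrt R\).
\end{proof}

\section{The rank-one criterion}

The next two lemmas hold for every \(W\). The first handles the components produced by Lemma~\ref{lem:stop}.

\begin{lemma}[Bounded sequences in a fixed direction]
\label{lem:baire}
Let \(a\in\R^k\). Let \((u_j)\) be a uniformly bounded sequence of scalar step functions such that \(u_ja\in X\) and \((u_j)_Q\to0\) for every cylinder \(Q\). Then \(x_j^*(u_ja)\to0\) for every weakly null sequence \((x_j^*)\) in \(X^*\).
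\end{lemma}

\begin{proof}
We may assume \(\abs{u_j}\le1/2\). The hypotheses imply that \(u_j\to0\) weak\(^*\) in \(L^\infty(\mu)\), and that \(\E_nu_j\to0\) uniformly for each \(n\). Suppose the conclusion fails. After passing to a subsequence and changing signs, \(x_j^*(u_ja)\ge2\delta>0\) for all \(j\). By the Hahn--Banach theorem, there is a bounded sequence \((h_j)\) in \(L^\infty(\mu)\) with \(x_j^*(pa)=\int ph_j\,d\mu\) for all scalar \(p\in L^1(\mu)\) such that \(pa\in X\). Along a further subsequence, \(u_jh_j\) has a weak\(^*\) limit \(h\in L^\infty(\mu)\), and \(\int h\,d\mu\ge2\delta\).

Let \(P\) be the set of scalar step functions \(p\) with
\[
 p\ge0,\qquad \int p\,d\mu=1,\qquad pa\in X,\qquad \int ph\,d\mu>\delta .
\]
It contains \(1\). Hence the weak\(^*\) closure \(K\) of the bounded set \(\{pa:p\in P\}\) in \(X^{**}\) is nonempty and compact. Since \((x_j^*)\) is weakly null, the closed sets
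\[
 K_N=\{\xi\in K:\ \xi(x_j^*)\le\delta\text{ for all }j\ge N\}
\]
cover \(K\). By Baire's theorem, some \(K_N\) has nonempty interior in \(K\). By density this interior contains a point \(pa\) with \(p\in P\).

Choose \(n\) such that \(p\) is \(\F_n\)-measurable, and set
\[
 p_j=p\,(1+u_j-\E_nu_j).
\]
These are nonnegative step functions of integral one, and \(p_ja\in X\) by \eqref{eq:module}. They converge to \(p\) weakly in \(L^1(\mu)\). Thus \(p_j\in P\) for large \(j\), and \(p_ja\to pa\) in \(K\). For large \(j\) it follows that \(p_ja\in K_N\), and so \(x_j^*(p_ja)\le\delta\). On the other hand,
\[
 x_j^*(p_ja)=x_j^*(pa)+\int pu_jh_j\,d\mu-\int p\,(\E_nu_j)h_j\,d\mu
 \longrightarrow\int ph\,d\mu>\delta .
\]
This is a contradiction.
\end{proof}

For the converse we express the increments through the digits. Let \(e_1,\ldots,e_m\) be the standard basis of \(\R^m\), and put \(\rho_n(t)=me_{t_n}-(1,\ldots,1)\). Comparing rows shows that
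\begin{equation}
 \label{eq:digit}
 \int_Q\rho_n\otimes f\,d\mu=\mu(Q)\,D_Qf
 \qquad\text{if \(Q\) has generation \(n-1\)}.
\end{equation}

\begin{lemma}[Weak limits of rank one]
\label{lem:limit}
If an \(m\times k\) matrix \(b\) is orthogonal to all rank-one matrices in \(W\), then the functionals \(\lambda_n(f)=\int\ip b{\rho_n\otimes f}\,d\mu\) form a weakly null sequence in \(X^*\).
\end{lemma}

\begin{proof}
Fix \(\xi\in X^{**}\). Each \(\varphi\in C(\Omega;\R^k)\) defines a functional \(\ell_\varphi(f)=\int\ip\varphi f\,d\mu\) on \(X\), of norm at most \(\norm\varphi_\infty\). By the Riesz representation theorem and the polar decomposition of a vector measure,
\[
 \xi(\ell_\varphi)=\int\ip\varphi F\,d\nu
\]
for a finite positive Borel measure \(\nu\) and a bounded Borel function \(F:\Omega\to\R^k\). Given a matrix \(c\) and a cylinder \(Q\), take \(\varphi=\mathbf1_Q\,c^{\mathsf T}\rho_n\). Then
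\begin{equation}
 \label{eq:transfer}
 \ell_\varphi(f)=\int_Q\ip c{\rho_n\otimes f}\,d\mu,\qquad
 \xi(\ell_\varphi)=\int_Q\ip c{\rho_n\otimes F}\,d\nu .
\end{equation}
If \(c\perp W\) and \(n\) exceeds the generation of \(Q\), then \(\ell_\varphi=0\) on \(X\), by \eqref{eq:digit} summed over the cylinders of generation \(n-1\) in \(Q\). The second integral in \eqref{eq:transfer} then vanishes too.

Every subsequence of \((\rho_n)\) has a further subsequence with a weak limit \(\rho\) in \(L^2(\nu;\R^m)\). In the limit, \(\int_Q\ip c{\rho\otimes F}\,d\nu=0\) for all \(c\perp W\) and all cylinders \(Q\). A finite signed Borel measure that vanishes on cylinders is zero. Letting \(c\) run through a basis of \(W^\perp\), we obtain
\[
 \rho(t)\otimes F(t)\in W\qquad\text{for \(\nu\)-almost every \(t\)}.
\]
These matrices have rank at most one, so they are orthogonal to \(b\). By \eqref{eq:transfer} with \(c=b\) and \(Q=\Omega\), we have \(\xi(\lambda_n)\to\int\ip b{\rho\otimes F}\,d\nu=0\) along the further subsequence. Hence the whole sequence \(\xi(\lambda_n)\) tends to zero.
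\end{proof}

\begin{theorem}[Pham]
\label{thm:criterion}
For every constraint \(W\), the following are equivalent.
\begin{enumerate}
\item[\textup{(i)}] The rank-one matrices belonging to \(W\) span \(W\).
\item[\textup{(ii)}] \(L^1_W\) has the Dunford--Pettis property.
\end{enumerate}
\end{theorem}

\begin{proof}
Assume (i). If \(W=0\), then \(X=\R^k\) and (ii) holds. Otherwise fix a basis \(v^q\otimes a_q\) of \(W\). Let \((f_j)\) and \((x_j^*)\) be weakly null in \(X\) and \(X^*\). The means of the \(f_j\) tend to zero, and step functions are dense. After a norm-null perturbation and a rescaling, we may therefore assume that the \(f_j\) are step functions of mean zero, with \(\norm{f_j}_1\le1\) and \(\norm{x_j^*}\le1\).

Fix \(R\ge1\), and let Lemma~\ref{lem:stop} assign \(u_j\) and \(E_j\) to \(f_j\). For each cylinder \(Q\) we have \(D_Qf_j\to0\), and hence \(D_Qu_j\to0\) by \eqref{eq:components}. Since \(u_j\) has mean zero, summing increments from the root gives \((u_j)_Q\to0\). Lemma~\ref{lem:baire} now shows that \(x_j^*(u_j^qa_q)\to0\) for every \(q\). By \eqref{eq:error},
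\[
 \limsup_{j\to\infty}\abs{x_j^*(f_j)}\le2\sup_j\int_{E_j}\abs{f_j}\,d\mu,
 \qquad \mu(E_j)\le CR^{-1/2}.
\]
Letting \(R\to\infty\) and using (B), we get \(x_j^*(f_j)\to0\). By (A), this proves (ii).

If (i) fails, some nonzero \(b\in W\) is orthogonal to all rank-one matrices in \(W\). Denote its rows by \(b_1,\ldots,b_m\) and put \(f_n(t)=b_{t_n}\). Then \(D_Qf_n\) equals \(b\) in generation \(n-1\) and vanishes in all other generations, so \(f_n\in X\). The sequence \((f_n)\) is bounded and orthogonal in \(L^2\), hence weakly null in \(X\). The sequence \((\lambda_n)\) is weakly null in \(X^*\) by Lemma~\ref{lem:limit}. But \eqref{eq:digit} gives \(\lambda_n(f_n)=\abs b^2>0\) for every \(n\). By (A), (ii) fails.
\end{proof}

\section{Comparison with earlier arguments}
\label{sec:comparison}

\subsection{Sufficiency}

The proof in \cite{Pham} first reduces to bounded blocks on disjoint intervals of levels, by a gliding hump and a stopping time. For a scalar constraint, it uses Riesz products to build an operator from \(L^1\) that carries the Rademacher functions to multiples of these blocks, and then invokes the DPP of \(L^1\). A vector block is split in \(L^2\). Its scalar components need not be uniformly bounded, so they pass through the whole reduction a second time.

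The use of stopping and of orthogonality in Lemma~\ref{lem:stop} is taken from that proof. Stopping the components, and not the function itself, makes one truncation enough. The bound on \(\mu(E)\) is a crude form of the weak-type inequality for martingale transforms, in the tradition of Burkholder \cite{Burkholder}.

Lemma~\ref{lem:baire} replaces the gliding hump, the Riesz-product operator and the appeal to the DPP of \(L^1\). The last of these is recovered as the unconstrained scalar case of the theorem. Our perturbation \(p_j\) amounts to a single factor of Pham's product. The category step is Osgood's classical argument for pointwise convergent sequences of continuous functions. The idea of studying complete continuity through small slices or weakly open pieces of convex sets, such as the set of probability densities, comes from the theory of operators on \(L^1\); see \cite{Bourgain,GGMS,Girardi}.

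\subsection{Necessity}

The functionals \(\lambda_n\) and the test functions \(f_n\) are those of \cite{Pham}. There the \(\lambda_n\) are shown to define a weakly compact operator into \(c_0\). That argument uses the convexity defect of the Euclidean norm from \cite{ASW}, its equality case, an inequality obtained by compactness, a telescoping sum and a count of large coordinates. Lemma~\ref{lem:limit} replaces these steps by one weak limit. It does not supply Pham's uniform bound on the number of large coordinates, which the criterion does not require.

The link between linear constraints and the polar of a vector measure is the subject of the theorems of Alberti \cite{Alberti} and of De Philippis and Rindler \cite{DR}. The closest result to Lemma~\ref{lem:limit} in this line is their martingale analogue, due to Ayoush, Stolyarov and Wojciechowski \cite{ASWRank}. It produces a \emph{nonzero} \(v\) with \(v\otimes F(t)\in W\) at almost every point for the singular part of the measure, and its proof relies on convexity estimates. We do not need that theorem, because our limit \(\rho(t)\) is allowed to vanish. Passing to the limit in the digit with the point held fixed is an elementary discrete form of two-scale convergence \cite{Nguetseng}.

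\section*{Use of Artificial Intelligence}

This note, including its proofs, was written by an AI model.

\end{document}
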